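\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst,latexsym}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\diam{{\rm diam}}
\def\tr{{\rm tr}}

\begin{document}
\title{Finite locally primitive 2-geodesic transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to finitely many exceptions, the locally primitive 2-geodesic transitive graphs of diameter at least 3 which are not 2-arc transitive. Such a graph is an antipodal cover of a complete graph arising from $PSL(2,q)$ or $Sp(2m,2)$, a Johnson graph $J(2n,n)$, a halved cube, the antipodal quotient of one of the last two, or a graph of bilinear or alternating forms over $F_2$. Consequently, all but finitely many connected locally primitive 2-geodesic transitive graphs are 2-arc transitive or geodesic transitive.
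\end{abstract}

\noindent{\bf Keywords:} 2-geodesic transitive graph; locally primitive graph; antipodal cover; subdegree

\section{Introduction}

All graphs considered here are finite and simple. An \emph{$s$-geodesic} is a path $(v_0,\ldots,v_s)$ whose ends are at distance $s$, and a 1-geodesic is an \emph{arc}. A non-complete graph is \emph{$2$-geodesic transitive} if its automorphism group has one orbit on $s$-geodesics for $s=1,2$, and \emph{geodesic transitive} if this holds for every $s$ up to the diameter. It is \emph{$2$-arc transitive} if there is one orbit on arcs and one on paths of length 2. It is \emph{locally primitive} if the stabiliser of each vertex is primitive on the neighbours of that vertex. For graphs without triangles, 2-geodesic transitivity and 2-arc transitivity coincide. The basic problem about 2-geodesic transitive graphs is therefore to find those of girth 3.

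Devillers, Jin, Li and Praeger solved this problem for valency 4 in \cite{DJLP-line} and for prime valency in \cite{DJLP}. For prime valency $p$ they found a single graph when $p\equiv1\pmod 4$, a double cover of $K_{p+1}$, and none otherwise. They asked whether other valencies admit a similar classification. Later work has mostly restricted the valency or the order, see \cite{JKL,PWZZ}, or has assumed transitivity on triangles as well, see \cite{BDFP,LZ}. The known geodesic transitive graphs are surveyed in \cite{Hua}.

Arc transitive graphs of prime valency are locally primitive, and so are all 2-arc transitive graphs. The locally primitive graphs are thus the natural class in which to compare the two properties. Jin, Koolen and Lv \cite{JKL} showed that the icosahedron is the only locally primitive 2-distance transitive graph of valency at most 8 which is not 2-arc transitive. We treat locally primitive 2-geodesic transitive graphs of arbitrary valency, with no assumption on the rank or the type of the local action. The graphs that arise are the following.

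\begin{defi}\label{def}
{\rm The family $\mathcal A$ consists of the graphs in (a) and (b), and the family $\mathcal B$ of those in (c), (d) and (e).

(a) Let $q$ be a power of a prime $p$, and let $r$ be a prime divisor of $q-1$ such that $p$ is a primitive root modulo $r$. If $r=2$, assume that $q\equiv1\pmod4$. Let $R$ be the subgroup of index $r$ in $F_q^*$. The graph $M(q,r)$ has the vertices $Rx$ for $0\ne x\in F_q^2$, with $Rx$ adjacent to $Ry$ if $\det(x,y)\in R$.

(b) Take the nonzero vectors of a nondegenerate symplectic space $F_2^{2m}$, or the nonzero singular vectors of a nondegenerate quadratic space $F_2^{2m}$. Let $\Sigma$ be the orthogonality graph on these vectors or its complement, and add a vertex $\infty$ adjacent to all of $\Sigma$. The \emph{Taylor extension} of $\Sigma$ has two vertices $x^+,x^-$ for each vertex $x$ of the resulting graph. For $x\ne y$, the vertex $x^{\pm}$ is joined to $y^{\pm}$ if $x,y$ are adjacent, and to $y^{\mp}$ otherwise.

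(c) The Johnson graph $J(2n,n)$, and its quotient obtained by identifying complementary $n$-sets.

(d) The halved $n$-cube, on the even weight vectors of $F_2^n$, and for even $n$ its quotient obtained by identifying complementary vectors.

(e) The bilinear forms graph and the alternating forms graph over $F_2$. These are the Cayley graphs of $F_2^n\otimes F_2^n$ and $\bigwedge^2F_2^n$ with respect to the nonzero elements $x\otimes y$ and $x\wedge y$, respectively.}
\end{defi}

All of these are known distance transitive graphs, see \cite{BCN}. The graphs $M(q,r)$ are due to Mathon \cite[Proposition 12.5.3]{BCN}, and $M(p,2)$ is the graph found in \cite{DJLP}. The graphs in (b) correspond to 2-transitive two-graphs \cite{Taylor}. Our first theorem separates the two families by the number of triangles on an edge.

\begin{theo}\label{th1}
There are constants $\delta>0$ and $k_0$ with the following property. Let $\Gamma$ be a connected locally primitive $2$-geodesic transitive graph of diameter at least $3$ and valency $k\ge k_0$, in which each edge lies in $a\ge1$ triangles.

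{\rm (a)} If $a\ge k^{1-\delta}$, then $\Gamma$ is an antipodal cover of $K_{k+1}$ and $\Gamma\in\mathcal A$.

{\rm (b)} If $a<k^{1-\delta}$, then $\Gamma\in\mathcal B$.
\end{theo}

Together with a bound on the diameter, this gives our main result.

\begin{theo}\label{th2}
The following statements hold for all but finitely many connected non-complete locally primitive graphs $\Gamma$.

{\rm (a)} If $\diam(\Gamma)\ge3$, then $\Gamma$ is $2$-geodesic transitive if and only if it is $2$-arc transitive or belongs to $\mathcal A\cup\mathcal B$.

{\rm (b)} If $\Gamma$ is $2$-geodesic transitive, then it is $2$-arc transitive or geodesic transitive.
\end{theo}

A 2-geodesic transitive graph of diameter 2 is a rank 3 graph. The rank 3 graphs are classified \cite[Chapter 11]{BVM}, and we do not examine them here. We have not computed $k_0$. It would be interesting to list the exceptional graphs, and to treat imprimitive local actions.

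The antipodal structure in Theorem \ref{th1}(a) is obtained without the classification of finite simple groups, from a theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} on least eigenvalues. The rest of the proof depends on that classification. In part (b) the local action has a suborbit containing almost every point, and we analyse it using the O'Nan--Scott Theorem. Here we borrow from the theory of locally polar spaces \cite{BH} the idea of finding multiply transitive groups on cliques. The graphs in Definition \ref{def}(e) were characterised in \cite{GK,MPS} by their local graphs and certain intersection numbers. Those numbers are not available to us, so we construct the translation group directly, in the manner of the representation groups of \cite{IS}.

\section{Preliminaries}

For a vertex $x$ of a graph $\Gamma$, we write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$ and $\Gamma[x]=\Gamma(x)\cup\{x\}$. The subgraph induced on a set $Y$ is $[Y]$. If $x,y$ are at distance 2, then $[\Gamma(x)\cap\Gamma(y)]$ is a \emph{$\mu$-graph}. The \emph{nontrivial} eigenvalues of a regular graph are those on the orthogonal complement of the all-ones vector. An \emph{antipodal $r$-cover} of $K_{k+1}$ is a graph of diameter 3 whose vertices fall into $k+1$ \emph{fibres} of size $r$, such that distinct vertices of a fibre are at distance 3 and any two fibres are joined by a perfect matching. The \emph{density} of a subset is the proportion of the elements that it contains. A \emph{component} of a group $K$ is a quasisimple subnormal subgroup, and $E(K)$ is the product of the components.

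Until the end of Lemma \ref{finite}, $\Gamma$ is a connected locally primitive 2-geodesic transitive graph of valency $k$, girth 3 and diameter at least 3. We fix an arc $(v,u)$ and put
\[
G=\Aut\Gamma,\qquad H=G_v^{\Gamma(v)},\qquad \Delta=[\Gamma(v)].
\]
Let $X$ be the complement of $\Delta$. Let $a$ and $b$ be the valencies of $\Delta$ and $X$, so that $a+b=k-1$, and let $c$ be the order of a $\mu$-graph.

\begin{lemma}\label{basic}
{\rm (a)} The graphs $\Delta$ and $X$ are connected, and $H$ is transitive on the arcs of $X$. Any two non-adjacent vertices of $\Delta$ have the same number $\nu\ge1$ of common neighbours in $\Delta$, and each $\mu$-graph of $\Gamma$ is regular of valency $\nu$.

{\rm (b)} We have $c\le b$ and $b>k/3$.

{\rm (c)} The nontrivial eigenvalues of $\Delta$ lie in an interval $[\theta_-,\theta_+]$, where $\theta_-<0<\theta_+$, $\theta_++\theta_-=a-c$ and $\theta_+|\theta_-|=k-c$.

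{\rm (d)} If $H_u$ is faithful on $\Delta(u)$, then $G_v$ is faithful on $\Gamma(v)$.
\end{lemma}
{\bf Proof.} (a) Both graphs have edges and admit the primitive group $H$, so they are connected. The arcs of $X$ correspond to the 2-geodesics with middle vertex $v$. This gives the transitivity and the existence of $\nu$. If $(x,y,z)$ is a 2-geodesic, then $x,z$ have $\nu$ common neighbours in $[\Gamma(y)]$, so $y$ has valency $\nu$ in their $\mu$-graph.

(b) Take a 3-geodesic $(u,v,y,w)$. Then $\Gamma(v)\cap\Gamma(w)\subseteq X(u)$, so $b\ge c>\nu\ge 2a-(k-2)=k-2b$.

(c) Let $A$ be the adjacency matrix of $\Delta$, let $N$ be the matrix of adjacencies between $\Gamma(v)$ and $\Gamma_2(v)$, and let $J$ be the all-ones matrix. Counting common neighbours gives
\[
J+A^2+NN^T=kI+aA+c(J-I-A).
\]
Hence each nontrivial eigenvalue satisfies $\theta^2-(a-c)\theta-(k-c)\le0$.

(d) An automorphism fixing $\Gamma[v]$ pointwise fixes $v$ and its neighbours in $[\Gamma(u)]$, so it fixes $\Gamma[u]$ pointwise. By connectivity it is trivial. $\Box$

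\medskip

We use two results on eigenvalues. The first is the usual mixing lemma.

\begin{lemma}{\rm(\cite[Chapter 4]{BrH})}\label{mix}
Suppose that the nontrivial eigenvalues of $\Delta$ have absolute value at most $\tau$, and let $B,C$ be disjoint nonempty sets of vertices. If no edge joins $B$ to $C$, then $(a/k)\sqrt{|B||C|}\le\tau$. Moreover, at least $(a-\tau)|B|(k-|B|)/k$ edges leave $B$.
\end{lemma}

\begin{lemma}{\rm(\cite[Theorem 1.5]{JMTZ})}\label{jmtz}
There is $\alpha>0$ such that, for large $n$, every graph of order $n$ with least eigenvalue at least $-n^{1/7}$ can be made into a disjoint union of cliques by changing the adjacency of at most $n^{2-\alpha}$ pairs.
\end{lemma}

We fix $\delta=\min\{\alpha/3,1/30\}$. Parts (a) and (b) of the next lemma are read off from the list of 2-transitive groups \cite[Chapter 7]{Cam}. Part (c) is a special case of the theorem of Hering, Kantor and Seitz \cite{HKS}.

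\begin{lemma}\label{2tr}
Let $Y$ be a $2$-transitive group of degree $n+1$ with point stabiliser $Y_0$.

{\rm (a)} If $n$ is large and $Y_0$ is primitive on the remaining points, then $Y$ has socle $A_{n+1}$, $PSL(2,n)$ or $Sp(2m,2)$, or $Y$ is affine of degree $2^d$ and $Y_0$ is $GL(d,2)$, $Sp(d,2)$ or a subgroup of $\Gamma L(1,2^d)$.

{\rm (b)} If $n$ is large, $Y$ is $3$-transitive and $Y_0$ is insoluble, then $Y\ge A_{n+1}$ or $Y=AGL(d,2)$.

{\rm (c)} Suppose that $Y_0$ has an elementary abelian normal $p$-subgroup $W$ which is regular on the remaining points. Then either $n=p$ and $Y\le A\Gamma L(1,p+1)$, or $n\ge4$ and $PSL(2,n)\le Y\le P\Gamma L(2,n)$, with $W$ the group of translations of the projective line. We call the latter the \emph{projective case}.
\end{lemma}

Finally we collect some facts on groups of Lie type, for which see \cite[Chapters 2 and 3]{GLS} and \cite[Section 5.4]{KL}. The second part of (b) is due to Smith \cite{Smith}, part (c) is Steinberg's theorem, and (d) is contained in \cite[Theorem 5.1]{Lub}.

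\begin{lemma}\label{lie}
Let $L$ be a quasisimple group of Lie type of large order, of characteristic $p$ and untwisted rank $h$. Let $U$ be a Sylow $p$-subgroup, and let $V$ be a nontrivial absolutely irreducible module in characteristic $p$.

{\rm (a)} A proper subgroup containing $U$ lies in a proper parabolic subgroup. An automorphism centralising $U$ is induced by an element of $Z(U)$.

{\rm (b)} The fixed space $C_V(U)$ has dimension $1$. For a parabolic subgroup $P\ge U$, the space $C_V(O_p(P))$ is the irreducible module for a Levi factor of $P$ whose highest weight is the restriction of that of $V$.

{\rm (c)} Over the algebraic closure, $V$ is a tensor product of distinct Frobenius twists of nontrivial restricted modules. Each factor has dimension at least $h+1$.

{\rm (d)} If $h$ is large, then a nontrivial restricted module of dimension at most $h^3/8$ has, up to duality, highest weight $\omega_1$, $\omega_2$, $2\omega_1$ or (in type $A$) $\omega_1+\omega_h$. Here $\omega_1$ gives the natural module.
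\end{lemma}

\section{Proof of Theorem \ref{th1}(a)}

In this section $k$ is large and $a\ge k^{1-\delta}$. Put $\eta=a/k\ge k^{-1/30}$ and $\tau=2k^{6/7}$. Primitivity forces $\Delta$ to have fairly large eigenvalues of both signs, and Lemma \ref{basic}(c) turns this into an upper bound.

\begin{lemma}\label{quasi}
The nontrivial eigenvalues of $\Delta$ have absolute value at most $\tau$, and $|a-c|\le\tau$.
\end{lemma}
{\bf Proof.} Let $Y$ be $\Delta$ or $X$, of valency $d$. Both $d$ and $k-1-d$ are at least $k^{1-\delta}$. Suppose that the least eigenvalue of $Y$ is at least $-k^{1/7}$. By Lemma \ref{jmtz}, $Y$ differs from a disjoint union of cliques in at most $k^{2-\alpha}$ pairs. Put $e=k^{1-\alpha/2}=o(k^{1-\delta})$, and call a vertex \emph{good} if it lies in at most $e$ of these pairs. At most $2e$ vertices are not good, and the clique of a good vertex has size within $e$ of $d+1$.

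Let $D(x,y)$ be the size of the symmetric difference of $Y[x]$ and $Y[y]$. This function is $H$-invariant and satisfies the triangle inequality. For good $x,y$ we have $D(x,y)\le2e$ if they lie in the same clique, and $D(x,y)>d$ otherwise. So for good $x$, the set $B(x)=\{y:D(x,y)\le2e\}$ has size $d+O(e)$, and at most $2e$ vertices $y$ satisfy $2e<D(x,y)\le d$. By transitivity the same holds for every $x$.

If $D(x,y)\le8e$, then $D(x,z)\le10e\le d$ for all $z\in B(y)$. Hence $B(y)$ meets $B(x)$, and $D(x,y)\le4e$. Thus $D(x,y)\le4e$ is an $H$-invariant equivalence relation. Its classes have size $d+O(e)$, which contradicts primitivity.

So both $\Delta$ and $X$ have an eigenvalue less than $-k^{1/7}$. Therefore $\theta_-<-k^{1/7}$ and $\theta_+>k^{1/7}-1$. As $\theta_+|\theta_-|<k$, both $\theta_+$ and $|\theta_-|$ are at most $\tau$, and so is their difference $|a-c|$. $\Box$

\begin{lemma}\label{k3}
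The number $k_3=|\Gamma_3(v)|$ is at most $2\eta^{-2}\le 2k^{1/15}$.
\end{lemma}
{\bf Proof.} Each $w\in\Gamma_2(v)$ has the same number $b_2\ge1$ of neighbours in $\Gamma_3(v)$. In $[\Gamma(w)]$ no edge joins these to the $c$ vertices of $\Gamma(w)\cap\Gamma(v)$. So $b_2\le\tau^2/(\eta^2c)\le\tau$ by Lemma \ref{mix}.

Let $x\in\Gamma_3(v)$ and $B=\Gamma(x)\cap\Gamma_2(v)$. At most $b_2|B|$ edges of $[\Gamma(x)]$ leave $B$. By Lemma \ref{mix} we have $|B|\ge(1-\varepsilon)k$, where $\varepsilon=\tau/(a-\tau)=o(\eta)$. Since $|\Gamma_2(v)|=kb/c$, counting the edges between $\Gamma_2(v)$ and $\Gamma_3(v)$ gives $b_2\ge(1-\varepsilon)k_3c/b$. Counting the walks $(x,w,x')$ with $w\in B$ and $x'\in\Gamma_3(v)$ gives
\[
(1-\varepsilon)kb_2\le k+k_3\max\{a,c\}\le k+k_3(c+\tau).
\]
As $k/b\ge1+\eta$, it follows that $k_3\big((1-\varepsilon)^2(1+\eta)c-c-\tau\big)\le k$. The expression in brackets is $(1+o(1))\eta^2k$. $\Box$

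\begin{lemma}\label{index}
An intransitive subgroup of $H$ has index at least $k^{1/7}/8$.
\end{lemma}
{\bf Proof.} Let $Q$ be an $H$-invariant positive semidefinite matrix indexed by $\Gamma(v)$, with diagonal entries 1. Let $\overline Q$ be its mean entry and $Q_X$ its constant entry on the arcs of $X$. The matrix $Q-\overline QJ$ is positive semidefinite, has trace at most $k$ and annihilates the all-ones vector. The trace of its product with the adjacency matrix of $X$ is $kb(Q_X-\overline Q)$. Hence
\[
|Q_X-\overline Q|\le(\tau+1)/b\le7k^{-1/7}.
\]

An intransitive subgroup of index $n$ fixes a nonzero real vector $f$ with coordinate sum 0. Let $P$ be the sum of the matrices $f'f'^T$ over the $H$-images $f'$ of $f$, scaled to have diagonal entries 1. Then $\overline P=0$, so $|P_X|\le7k^{-1/7}$. The entrywise square $Q$ of $P$ is also positive semidefinite. Since $P$ has rank at most $n$ and trace $k$, we have $\overline Q=\tr(P^2)/k^2\ge1/n$. Thus $1/n\le P_X^2+7k^{-1/7}\le8k^{-1/7}$. $\Box$

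\begin{lemma}\label{cover}
The graph $\Gamma$ is an antipodal $r$-cover of $K_{k+1}$, where $r\le3k^{1/15}$ and $b=(r-1)c$.
\end{lemma}
{\bf Proof.} Let $x,x'\in\Gamma_3(v)$. The subgroup $G_{v,x,x'}$ has index at most $k_3^2\le4k^{2/15}$ in $G_v$, and hence in $G_x$. By Lemma \ref{index} it is transitive on $\Gamma(x)$. So $\Gamma(x)\subseteq\Gamma_2(v)$. Thus $\diam(\Gamma)=3$ and $\Gamma_3(v)$ contains no edge. If $x\ne x'$, then $\Gamma(x)\cap\Gamma(x')$ is an invariant subset of $\Gamma(x)$ of size at most $c<k$, so it is empty. Therefore being at distance 0 or 3 is an equivalence relation, and $b_2=1$. This is the first assertion, with $r=k_3+1$. Finally $kb/c=|\Gamma_2(v)|=(r-1)k$. $\Box$

\bigskip

Distance transitive covers of complete graphs are classified in \cite{GLP}, but in our situation a direct argument is short.

\medskip

\noindent{\bf Proof of Theorem \ref{th1}(a).} The group $Y$ induced by $G$ on the fibres is 2-transitive. Identify $\Gamma(v)$ with the set of fibres not containing $v$. Then $H$ has index at most $r$ in a point stabiliser $Y_0$. So $Y_0$ is primitive and Lemma \ref{2tr}(a) applies.

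If $Y_0\le\Gamma L(1,2^d)$, then $|H_u|\le d<b$, which is impossible. If $Y_0$ has socle $A_k$, $GL(d,2)$, $Sp(d,2)$ or $\Omega^\pm(2m,2)$, then $H$ contains this socle, which has no proper subgroup of index at most $r$. In the first two cases $H$ is 2-transitive, again impossible. In the last two, $H$ has rank 3 on the nonzero vectors or the nonzero singular vectors. Hence $\Delta$ is one of the graphs $\Sigma$ of Definition \ref{def}(b). Then $a$, $b$ and, by Lemma \ref{quasi}, also $c$ are $(\frac12+o(1))k$. So $r=2$, and $\Gamma$ is the Taylor extension of $\Delta$.

There remains the case where $Y$ has socle $PSL(2,q)$, with $q=k$ a power of $p$. The kernel $K$ of $G$ on the fibres is semiregular, so $|K|\le r$. As $PSL(2,q)$ is not a section of $S_r$, the image of $C_G(K)$ contains $PSL(2,q)$. Hence $G$ has a normal subgroup $E$ which is a quotient of $SL(2,q)$ and induces $PSL(2,q)$ on the fibres.

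The group $E_v$ has index at most $r$ in a Borel subgroup. So it meets the unipotent radical $U$ nontrivially and acts irreducibly on it, whence $U\le E_v$. Thus $E_v$ is transitive on $\Gamma(v)$. As $E$ is normal and $\Gamma$ is not bipartite, $E$ is arc transitive. Now $E_v$ has index exactly $r$ in the Borel subgroup. So we may identify the vertices with the sets $Rx$, where $R$ has index $r$ in $F_q^*$ and $0\ne x\in F_q^2$. The orbits of $E$ on pairs in different fibres are given by $\det(x,y)\in\gamma R$. After a change of basis, adjacency is given by $\det(x,y)\in R$. By symmetry $-1\in R$.

Take $v=R(1,0)$ and identify its neighbour $R(x,1)$ with $x\in F_q$. Then $x,y$ are adjacent if and only if $x-y\in R$. Since $Y\le P\Gamma L(2,q)$, the stabiliser of 0 in $H$ consists of maps $x\mapsto\lambda x^\sigma$ with $\lambda\in R$ and $\sigma\in\Aut F_q$. It is transitive on $F_q^*\setminus R$, so every nonzero residue modulo $r$ is a power of $p$. Hence $r$ is prime, $p$ is a primitive root modulo $r$, and $\Gamma=M(q,r)\in\mathcal A$. $\Box$

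\section{Proof of Theorem \ref{th1}(b)}

Suppose that the assertion fails for every $k_0$. Throughout this section, $\Gamma$ runs through a sequence of counterexamples with $k\to\infty$. We pass to subsequences freely, so that each integer parameter is either bounded or tends to infinity. Implied constants may depend on the sequence.

Call the vertices in $X(u)$ \emph{generic}. They form a single $H_u$-orbit, and at most $2k^{1-\delta}$ vertices of $\Delta$ are not generic. This has three immediate consequences.

\begin{itemize}
\item[(P1)] An $H_u$-invariant set either contains no generic vertex, and then has density at most $2k^{-\delta}$, or contains them all.
\item[(P2)] We have $|H_u|\ge k/2$, that is, $|H_u|^2\ge|H|/2$.
\item[(P3)] Every orbit of length greater than $a$ of a subgroup of $H_u$ is generic. If the subgroup has index $k^{o(1)}$, then all its generic orbits have length greater than $a$.
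\end{itemize}

We say that $\Delta$ has \emph{word}, \emph{set} or \emph{subspace type} if its vertices are, respectively, the words of length $\ell$ over $n$ letters, the $\ell$-subsets of an $n$-set, or the $\ell$-subspaces of $F_q^n$, and two vertices are adjacent when they share an atom. Here $\ell\ge2$ is bounded and $n\to\infty$. The \emph{atoms} of a word are its pairs (position, letter), those of a set are its elements, and those of a subspace are its 1-subspaces. The set of vertices containing a given atom is a \emph{star}. We shall show that $\Delta$ has one of these types, but we first deal with the value of $\ell$.

\begin{lemma}\label{ell}
If $\Delta$ has word, set or subspace type, then its largest cliques are the stars, and $\ell=2$.
\end{lemma}
{\bf Proof.} Let $m$ be the number of atoms of a vertex, so $m=\ell$ or $m\le q^\ell$. Two distinct atoms lie in a constant number $N$ of vertices, except that two letters in the same position lie in none. A clique contained in no star has at most $m^2N$ members. Indeed, each member contains an atom $\xi$ of one fixed member, and also an atom of a member chosen to avoid $\xi$. As $n\to\infty$, a star is larger than this.

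Call the largest cliques of $\Gamma$ \emph{big}. Those containing a vertex $z$ correspond to the stars of $[\Gamma(z)]$. Suppose that $\ell\ge3$. Then $N\ge n-2$, and $N\ge q^{n-\ell}$ in subspace type, so $N>2m^{2\ell}$. Choose a big clique $C$ and a vertex $w\notin C$ such that $T=C\cap\Gamma(w)$ is nonempty. Let $\mathcal F$ be the set of big cliques $C'$ with $w\in C'$ and $|C\cap C'|=N+1$.

Let $z\in T$. In $[\Gamma(z)]$ the clique $C$ corresponds to an atom $\xi$ not belonging to $w$. The members of $\mathcal F$ containing $z$ correspond to the atoms of $w$, omitting in word type the one in the position of $\xi$. There are at most $m$ of these cliques, and their intersections with $C$ have union $T$. Hence $N<|T|\le m(N+1)$. Counting incidences between $T$ and $\mathcal F$ gives $|\mathcal F|\le m|T|/(N+1)\le m^2$.

Take all these atoms of $w$, or in subspace type $\ell$ of them spanning $w$. At most one vertex of $[\Gamma(z)]$ contains them together with $\xi$. So each $z\in T$ lies in a set of size at most 2 which is the intersection of $C$ with at most $\ell$ members of $\mathcal F$. Thus $|T|\le2m^{2\ell}<N$, a contradiction. $\Box$

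\bigskip

In the next three lemmas we suppose that $H$ is affine. Identify $\Gamma(v)$ with $V=F_p^d$ and $u$ with 0, so that $H=V{:}H_0$ with $H_0$ irreducible. Put $S=\Delta(0)$ and $\Theta=X(0)$. Since $\Delta$ is connected, $S$ spans $V$. By Lemma \ref{basic}(d), $G_v=H$ and $G_{u,v}=H_0$. For each vertex $z$, let $N_z$ be the socle of $G_z$, which is regular on $\Gamma(z)$.

For a nonzero subgroup $W$ of $V$, put $C_W=W\cup\{v\}$. Call $W$ \emph{special} if $C_W\setminus\{u\}$ is an orbit of a subgroup of $N_u$.

\begin{lemma}\label{special}
{\rm (a)} If $W$ is special, then Lemma {\rm\ref{2tr}(c)} applies to the group induced on $C_W$ by its stabiliser in $G$. In particular, the stabiliser of $W$ in $H_0$ induces a soluble group on $W$.

{\rm (b)} Let $Q\le H_0$, and suppose that $W=C_V(Q)$ is nonzero and disjoint from $\Theta$. Then $W$ is special, and some subgroup of $C_G(Q)$ containing the translations by $W$ acts $2$-transitively on $C_W$.
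\end{lemma}
{\bf Proof.} (a) The stabiliser of $C_W$ contains subgroups transitive on $C_W\setminus\{v\}$ and on $C_W\setminus\{u\}$, so it is 2-transitive. Its intersection with $N_v$ is the required regular normal subgroup.

(b) Let $\Phi$ be the connected component containing $v$ of the subgraph induced on the fixed vertices of $Q$. For $z\in\Phi$, the group $C_{N_z}(Q)$ is regular on $\Phi(z)$. These groups generate a subgroup of $C_G(Q)$ which is transitive on the edges of $\Phi$. Now $\Phi[v]=C_W$ is a clique with at least three vertices. So $\Phi$ is not bipartite, and the subgroup is vertex transitive. Hence every closed neighbourhood in $\Phi$ is a clique, and $\Phi=C_W$. The claims follow. $\Box$

\begin{lemma}\label{component}
Every component $L$ of $H_0$ satisfies $C_V(L)=0$. Some component is of Lie type in characteristic $p$ and has unbounded order.
\end{lemma}
{\bf Proof.} Suppose that $H_0$ permutes the summands of $V=V_1\oplus\cdots\oplus V_\ell$. The number of nonzero coordinates is constant on $\Theta$, but is not constant on any coset of $V_1$. Hence $k/|V_1|\le2k^{1-\delta}$. So $\ell$ is bounded, and by (P1) all coordinates of a generic vector are nonzero.

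Apply this to the homogeneous components of $V$ for $E(H_0)$. If $L$ is a component, then $C_V(L)$ is the sum of some but not all of them, so it is disjoint from $\Theta$. By Lemma \ref{special}, the perfect group $E(H_0)$ acts trivially on $C_V(L)$. As $H_0$ is irreducible, $C_V(L)=0$. Consequently each absolutely irreducible constituent of $E(H_0)$ is a tensor product of nontrivial modules, one for each component. So there are at most $\log_2d$ components.

Next choose the decomposition with $\ell$ maximal. Then $H_0\le K\wr S_\ell$, where the group $K$ induced on $V_1$ is a primitive linear group. Let $Z$ be a maximal abelian normal subgroup of $K$. We recall the standard structure of such groups. The group $Z$ is cyclic and $|K:C_K(Z)|\le d$. The generalised Fitting subgroup of $C_K(Z)$ is a central product of $Z$, at most $\log_2d$ components, and groups $R_i$ of symplectic type with $\prod|R_i:Z(R_i)|\le d^2$. The quotient of $C_K(Z)$ by this subgroup embeds in $\Out E(K)\times\prod Sp(R_i/Z(R_i))$. It follows that
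\[
|K:ZE(K)|\le(\log k)^{O(\log\log k)}=k^{o(1)}.
\]
Put $H_1=H_0\cap(ZE(K))^\ell$ and $A=H_0\cap Z^\ell$. The projections of $H_1$ are normal in $K$, so $H_1/A$ is a direct product of nonabelian simple groups. Also $A$ is central in $H_1$. Thus $H_1\le AE(H_0)$, and $AE(H_0)$ has index $k^{o(1)}$ in $H_0$.

Suppose that some component $L$ has simple quotient $A_m$, where $m>d^{2/3}$ and $m\to\infty$. Its constituents on $V$ are nontrivial of dimension less than $m^{3/2}$. By \cite{James} and \cite[Section 5.3]{KL}, $L=A_m$ and $V$ is a sum of $e\le2d^{1/3}$ copies of the fully deleted permutation module. Two such components would need dimension greater than $d$, so $L$ is normal in $H_0$. The subgroup $Q=A_{m-7}$ has at most $m^7$ conjugates, and $|C_V(Q)|\le p^{8e}$. Since $m^7p^{8e}<b$, the space $C_V(Q)$ is disjoint from $\Theta$. But $A_7$ acts nontrivially on it, contradicting Lemma \ref{special}.

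Now suppose that the second assertion of the lemma is false. Then each component has bounded order, or is alternating of degree at most $d^{2/3}$ modulo its centre, or is of Lie type in characteristic other than $p$. In the last case its order is $d^{O(\log d)}$, by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. Hence $|E(H_0)|=k^{o(1)}$, and $|A|\ge k^{1-o(1)}$ by (P2).

Let $V_1,\ldots,V_\ell$ now be the homogeneous components for $A$. On each of them $A$ acts by scalars from a field $F_q$, so $|A|\le q^\ell$. Therefore $V_i=F_q$, and $A$ has index $q^{o(1)}$ in $(F_q^*)^\ell$. By (P3), $\Theta$ consists of all vectors without a zero coordinate. As $a>0$, the graph $\Delta$ has word type. By Lemma \ref{ell}, $\ell=2$ and $S\cup\{0\}=V_1\cup V_2$.

The group $Q=C_A(V_1)$ has order $q^{1-o(1)}$ and $C_V(Q)=V_1$. By Lemma \ref{special}, $V_1$ is special, and likewise so is $V_2$. Moreover, some $g\in C_G(Q)$ interchanges $u,v$ and stabilises $C_{V_1}$, and hence also $C_{V_2}$. As $Q$ is faithful on $V_2$, the projective case holds on $C_{V_2}$. Taking $u=0$ and $v=\infty$ there, $g$ acts as $x\mapsto\beta/x^\sigma$ for a field automorphism $\sigma$, and $Q$ contains $q^{1-o(1)}$ maps $x\mapsto\lambda x$. Such a map commutes with $g$ only if $\lambda\lambda^\sigma=1$. This equation has at most $\sqrt q+1$ solutions, a contradiction. $\Box$

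\begin{lemma}\label{affine}
The group $H$ is not affine.
\end{lemma}
{\bf Proof.} Let $L$ be a component as in the second assertion of Lemma \ref{component}, of untwisted rank $h$ over $F_{q_0}$. Let $E$ be the product of the components isomorphic to $L$. Let $U$ be a Sylow $p$-subgroup of $E$, and put $W=C_V(U)\ne0$.

\smallskip
\emph{Step 1. The subgroup $W$ is disjoint from $\Theta$.} Otherwise every generic vector is fixed by a Sylow $p$-subgroup of $L$. Suppose first that $V=V'\oplus V''$ for nonzero $L$-submodules $V',V''$, and let $0\ne x\in V'$. By Lemma \ref{lie}(a), the Sylow $p$-subgroups of $L$ fixing $x$, if there are any, have a nontrivial intersection $Q$. If $y\in V''$ and $x+y\in\Theta$, then $y\in C_{V''}(Q)\ne V''$. So $\Theta$ has density at most $3/4$, which is false.

Thus $L$ is irreducible on $V$, and $E=L$. Let $F=\End_L(V)$. The group $C_{H_0}(F)$ has index at most $d$ in $H_0$, and $F^*$ permutes its orbits. By (P3), $\Theta$ is $F^*$-invariant. Hence $\Theta\cup\{0\}$ is the union of the $L$-images of the 1-dimensional $F$-space $W$. Let $U^-$ be opposite to $U$. By the Bruhat decomposition, the images of $W$ outside the hyperplane $[V,U^-]$ form one $U^-$-orbit, so their number is a power of $p$. The number of all 1-spaces outside the hyperplane is also a power of $p$. The ratio of the two numbers tends to 1, so they are equal. Then $S\subseteq[V,U^-]$, whereas $S$ spans $V$. This proves Step 1.

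\smallskip
\emph{Step 2. An element centralising $E$ reverses the arc $(v,u)$.} By Lemma \ref{special}, some $Y\le C_G(U)$ acts 2-transitively on $C_W$. In the projective case it induces at least $PSL(2,|W|)$. An element of $Y$ stabilising $\{u,v\}$ normalises $H_0$, and hence $E$. By Lemma \ref{lie}(a) it lies in $Z(U)C_G(E)$. Since $U$ fixes $C_W$ pointwise, the same permutation of $C_W$ is induced by an element of $C_G(E)$. In particular, some $\rho\in C_G(E)$ stabilises $C_W$ and interchanges $u$ and $v$.

Put $q=|W|$. The $E$-module $V$ is semisimple and so is generated by $W$. Hence $\End_E(V)$ acts faithfully on $W$. In the projective case we may choose $\rho$ to induce $x\mapsto-1/x$ on $C_W$. Also $C_{H_0}(E)$ contains elements inducing all multiplications by nonzero squares, and these span a field $F\subseteq\End_E(V)$ of order $q$. In the other case $q=p$, and we put $F=F_p$. In both cases $\dim_FW=1$, so $V$ is an absolutely irreducible $FE$-module, say of dimension $n$. As $C_{H_0}(E)$ is faithful on $W$, we obtain from (P2) and Lemma \ref{2tr}(c) that
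\begin{equation}\label{order}
q^n/2\le|H_0|\le q\log_2q\cdot|\Aut E|.
\end{equation}
The group $N_E(U)$ induces a group of scalars on $W$, say of order $s$. In the projective case these scalars commute with $x\mapsto-1/x$. In the other case they lie in a two-point stabiliser of $A\Gamma L(1,p+1)$. Hence
\begin{equation}\label{torus}
s\le\max\{2,\log_2(p+1)\}.
\end{equation}

\emph{Step 3. The rank $h$ is unbounded.} Over the algebraic closure, write $V$ as a tensor product of $f$ twists of nontrivial restricted modules for the components of $E$. Each component contributes a factor. The $q$th power map permutes the twists belonging to $L$, so $q_0\le q^f$. Therefore $|\Aut E|\le q^{O(f^2h^2)}$, and (\ref{order}) gives
\begin{equation}\label{dim}
(h+1)^f\le n=O(f^2h^2).
\end{equation}
Suppose that $h$ is bounded. Then so are $f$, $n$ and the coefficients of the restricted weights, while $q_0=p^e$ tends to infinity. So the torus of $N_E(U)$ contains an image of $F_{q_0}^*$ acting on $W$ by $t\mapsto t^m$, where $m>0$ is a sum of boundedly many powers of $p$. Now $p^e-1$ divides $sm$, and a positive multiple of $p^e-1$ is never a sum of fewer than $e(p-1)$ powers of $p$. Thus $e(p-1)=O(s)$. By (\ref{torus}), $q_0$ is bounded, a contradiction.

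\smallskip
\emph{Step 4. The final contradiction.} By (\ref{dim}) we have $f\le2$ and $n=O(h^2)$, so Lemma \ref{lie}(d) applies to each tensor factor.

Suppose first that $f=2$, or that the single factor is not natural. Then $n\ge h^2/3$, while $W$ has only $q^{O(h)}$ images under $E$. Their union $\Sigma$ is $H_0$-invariant. Choose a node of the diagram of $L$ in the support of the highest weight, and a subdiagram of type $A_2$ containing it. Let $P$ be the corresponding parabolic subgroup of $E$, with Levi factor of type $SL(3,q_0)$ or $SL(3,q_0^2)$. By Lemma \ref{lie}(b), $W'=C_V(O_p(P))$ has bounded dimension, is spanned by images of $W$, and admits an insoluble group induced by $P$. So each vector of $W'$ is a sum of boundedly many vectors of $\Sigma$. Its $H_0$-orbit therefore has length at most $q^{O(h)}<b$. Thus $W'$ is disjoint from $\Theta$, contradicting Lemma \ref{special}.

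Hence $E=L$, and as an $F_pE$-module $V$ is a sum of copies of the natural module. Let $0\ne x\in W$. It generates a copy of the natural module, in which it is a singular vector. Let $W_0$ be a totally singular 3-space of this copy containing $x$, where in type $SL$ every subspace counts as totally singular. All nonzero vectors of $W_0$ lie in the orbit $x^E\subseteq S$. We have $x^\rho=\beta x$ for some $\beta\in F^*$. As $\rho$ centralises $E$, it follows that $y^\rho=\beta y$ for all $y\in x^E$. Thus $\rho$ maps $C_{W_0}$ to $C_{\beta W_0}$. It also conjugates $N_v$ to $N_u$, so $\beta W_0$ is special. But its stabiliser in $E$ induces an insoluble group on it, contradicting Lemma \ref{special}(a). $\Box$

\bigskip

We turn to the other O'Nan--Scott types.

\begin{lemma}\label{product}
If $H$ is not almost simple, then $\Delta$ has word type and $T^\ell\le H\le K\wr S_\ell$, where $K$ is an almost simple $2$-transitive group with socle $T$.
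\end{lemma}
{\bf Proof.} By Lemma \ref{affine} and the O'Nan--Scott Theorem \cite[Chapter 4]{Cam}, $H\le K\wr S_\ell$ in product action, where $K$ is primitive of degree $n$ and $k=n^\ell$. Here either $K=T^j.(\Out T\times S_j)$ is of diagonal type and $\ell\ge1$, or $K$ is almost simple with socle $T$, $\ell\ge2$ and $T^\ell\le H$.

The multiset of the $K$-orbitals containing the pairs $(u_i,y_i)$ is the same for all generic $y$. So once $y_2,\ldots,y_\ell$ are given, the $y_1$ making $y$ generic lie in a single suborbit of $K$. Hence $K$ has a suborbit of density at least $1-2k^{-\delta}$. In particular $1/n\le2k^{-\delta}$, so $\ell$ is bounded and $n\to\infty$.

Suppose that $K$ is of diagonal type. Its points are the elements of $T^j$ up to simultaneous left multiplication. The stabiliser of the trivial point preserves the largest number of equal entries of a point, and this number can always be changed by altering one entry. So the points outside the large suborbit have density at least $1/(j|T|+1)$. Since $n=|T|^{j-1}$, it follows that $j$ is bounded and $|T|\to\infty$. Then $n/2\le j!\,|\Aut T|$ forces $j=2$. The large suborbit is now an $\Aut T$-class of elements $x$ together with their inverses, so $|C_T(x)|\le4|\Out T|$. However, $\min_x|C_T(x)|/|\Out T|$ tends to infinity with $|T|$. This is elementary for alternating groups, and follows from \cite[Section 6]{FG} for groups of Lie type.

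So $K$ is almost simple. Let $X_0$ be the orbital graph of its large suborbit, of valency $b_0=(1-o(1))n$. The tensor power $X_0^{\otimes\ell}$ is an orbital graph of $K\wr S_\ell$, and $T^\ell$ has index $k^{o(1)}$ in this group. So (P3) gives $X=X_0^{\otimes\ell}$.

Suppose that $X_0$ is not complete, and let $\Delta_0$ be its complement. Both graphs are connected, so $\Delta_0$ has an induced path on four vertices \cite{Sei}. As its valency is $o(n)$, it also has an induced $2K_2$. By interlacing, $\Delta_0$ has nontrivial eigenvalues at most $-1.6$ and at least 1. Hence $X$ has nontrivial eigenvalues at least $0.6\,b_0^{\ell-1}$ and at most $-2b_0^{\ell-1}$. Then $\theta_+|\theta_-|\ge(1.2-o(1))n^{2\ell-2}>k$, contradicting Lemma \ref{basic}(c). Thus $X_0$ is complete. $\Box$

\begin{lemma}\label{bounded}
The socle of $H$ is not a simple group of Lie type of bounded rank.
\end{lemma}
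{\bf Proof.} Suppose that the socle is $L=O^{p'}(\overline L_\sigma)$, where $\overline L$ is a simple adjoint algebraic group of fixed type and $\sigma$ is a Steinberg endomorphism. Let $q\to\infty$ be the absolute value of the eigenvalues of $\sigma$ on the root lattice. A connected $\sigma$-stable subgroup $\overline Y$ has $(1+o(1))q^{\dim\overline Y}$ fixed points. By (P2) and the structure theorems for maximal subgroups \cite{Asch,LS}, one of the following holds (see \cite{AB} for explicit lists).

\begin{itemize}
\item[(i)] $L\cap\overline M$ is a subgroup of index $O(\log q)$ in $H_u$, where $\overline M$ is a proper connected reductive $\sigma$-stable subgroup.
\item[(ii)] $L\cap\overline L_\varphi$ is a subgroup of index $O(\log q)$ in $H_u$, where $\varphi$ is a Steinberg endomorphism with $\varphi^2=\sigma$.
\item[(iii)] $P=L_u$ is a parabolic subgroup.
\end{itemize}

Choose $g\in L$ with $y=u^g$ generic. Then $|H_{u,y}|\le2|H_u|^2/|H|$. In case (i), no double coset $\overline Mg\overline M$ is dense in $\overline L$, by Brundan \cite{Bru}. So $\dim(\overline M\cap\overline M^g)>2\dim\overline M-\dim\overline L$, and counting fixed points contradicts the inequality.

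In case (ii) the inequality gives $|H_{u,y}|=O(\log^2q)$. In $\overline L{:}\langle\varphi\rangle$ write $\varphi^g=\varphi x$. Since $(\varphi x)^2=\varphi^2$, the element $x$ is inverted by $\varphi$. So $C_{\overline L}(x)^\circ$ is $\varphi$-stable. It has positive dimension, and its $\varphi$-fixed points are also fixed by $\varphi^g$. Hence $|H_{u,y}|$ is at least a constant times $\sqrt q$, again a contradiction.

So (iii) holds. There are at most three nodes $s$ of the twisted diagram outside the type of $P$, and $H_u$ permutes them transitively. For each, let $P_s$ be the corresponding minimal parabolic subgroup. Call the $L$-images of the orbit $u^{P_s}$ \emph{lines} of type $s$. The stabiliser of a line in $H$ induces on it an almost simple 2-transitive group of Lie rank one, of unbounded degree.

The points collinear with $u$ correspond to the double cosets $PsP$. In the algebraic group, every other nontrivial double coset has one of these in its boundary, and so has larger dimension. Hence the points collinear with $u$ form the unique shortest nontrivial suborbit $\Lambda$ of $H$. As $H$ is not 2-transitive, $\Lambda\subseteq\Delta(u)$. So $\Lambda$ is the unique shortest orbit of $G_{u,v}$ on $\Gamma(u)\cap\Gamma(v)$. Let $D$ be the group generated by the sixth powers of the permutations of $\Lambda$ induced by $G_{u,v}$.

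The lines through $u$, with $u$ removed, are the orbits of $O_p(P)$ on $\Lambda$. We claim that they are also the orbits of $O_p(D)$. As $q$ is large, $O_p(P)$ is generated by its commutators with sixth powers of torus elements. So its image lies in $O_p(D)$. Also $D$ preserves types. Thus an orbit of $O_p(D)$ is made up of lines of one type, and their number is a power of $p$. This number divides the number of all lines of that type through $u$, because $P$ is transitive on them. The latter number is prime to $p$, as a Borel subgroup fixes a line. The claim follows.

The definitions of $\Lambda$ and $D$ are symmetric in $u$ and $v$. Let $C$ be the union of $\{u,v\}$ and an orbit of $O_p(D)$. Then $C\setminus\{v\}$ is a line of $[\Gamma(v)]$, and $C\setminus\{u\}$ is a line of $[\Gamma(u)]$. Hence the stabiliser of $C$ is 3-transitive on $C$, with point stabiliser almost simple of Lie rank one. This contradicts Lemma \ref{2tr}(b). $\Box$

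\begin{lemma}\label{simple}
If $H$ is almost simple with socle $L$, then either $L=A_n$ and $\Delta$ has set type, or $L=PSL(n,q)$ and $\Delta$ has subspace type, with the natural action.
\end{lemma}
{\bf Proof.} First let $L=A_n$. A primitive subgroup of $S_n$ not containing $A_n$ has order less than $4^n$ \cite{PS}. So by (P2), the vertices of $\Delta$ are the $\ell$-sets, where $2\le\ell<n/2$, or the partitions into parts of a fixed size.

Every generic $y$ is sent to a non-generic vertex by some transposition. For sets, change $|u\cap y|$. For partitions, choose a part of $u$ and a different part of $y$ with the largest possible intersection, and enlarge this intersection; this changes the multiset of intersection sizes. Hence $k\le2n^2k^{1-\delta}$. This excludes partitions and shows that $\ell$ is bounded. Almost all $\ell$-sets are then disjoint from $u$, so $\Delta$ has set type.

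By Lemma \ref{bounded} we may now assume that $L$ is classical, with natural module $M=F_q^n$ and $n\to\infty$. We use Aschbacher's theorem \cite{Asch}, the orders of the geometric subgroups in \cite{KL}, and the bound $\max\{q^{3n},(n+2)!\}$ for the others \cite{Lie}. By (P2), $L_u$ is the stabiliser of one of the following.

\begin{itemize}
\item[(i)] A subspace $U$ of dimension $\ell\le n/2$, up to duality, and in the linear case possibly a second subspace of dimension $n-\ell$. Let $U'$ be $U^\perp$ if $M$ has a form, the second subspace if there is one, and $U$ otherwise.
\item[(ii)] A decomposition $M=U_1\oplus U_2$ into subspaces of equal dimension.
\item[(iii)] A form $M_0$ of $M$ over the subfield of order $\sqrt q$, up to scalars.
\item[(iv)] An $F_{q^2}$-structure on $M$.
\item[(v)] A nondegenerate sesquilinear form $B$ up to scalars, with $L$ linear.
\item[(vi)] A quadratic form, with $L$ symplectic and $q$ even.
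\end{itemize}

In cases (i)--(v) we attach to $u$ two subsets $D_u,D'_u$ of a set $\Omega$. In (i)--(iii), $\Omega=M\setminus\{0\}$. In (i), $D_u$ and $D_u'$ consist of the nonzero vectors of $U$ and $U'$. In the other cases $D'_u=D_u$. In (ii) and (iii), $D_u$ consists of the nonzero vectors of $U_1\cup U_2$ and of $F_q^*M_0$, respectively. In (iv), $\Omega$ is the set of independent pairs of vectors, and $D_u$ consists of the pairs $(x,\lambda x)$ with $\lambda\in F_{q^2}\setminus F_q$. In (v), $\Omega$ is the set of pairs of a nonzero vector and a nonzero functional, and $D_u$ consists of the pairs $(x,\lambda B(\cdot,x))$ with $\lambda\in F_q^*$.

By Witt's lemma, each orbit on $\Omega$ of the matrix group $\widehat L$ covering $L$ has length at least $q^{-O(1)}|D_u||D'_u|$. So the mean of $|D_u\cap D'_y|$ over all $y$ is at most $q^{O(1)}$. This function of $y$ is invariant under the subgroup of $H_u$ induced by semilinear maps, which has index at most 2. Hence there is a constant $j$ with $|D_u\cap D'_y|\le q^j$ for all generic $y$.

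Suppose that one of (ii)--(v) holds, or that (i) holds with $\ell\to\infty$. In the former cases put $y=u$. In the latter, use Witt's lemma to choose $y$ with $\dim(U_u\cap U'_y)>j+1$. By fixing boundedly many vectors and functionals, we obtain a subgroup of index $q^{O(n)}$ in $\widehat L$ which fixes more than $q^j$ elements of $D_u\cap D'_y$. The orbit of $y$ under this subgroup has density at least $q^{-O(n)}$ and contains no generic vertex. So $k\le q^{O(n)}$. This is false in each of these cases.

Suppose that (i) holds with $\ell$ bounded and $\dim U'=n-\ell$. The $y$ with $U_y\le U'_u$ and $U_u\le U'_y$ form an $H_u$-invariant set of density between $q^{-O(1)}$ and $2/3$. In case (vi) we have $q\ge4$, since $H$ is not 2-transitive. If $u$ is the form $Q$ with polarisation $B$, then the forms $Q+B(z,\cdot)^2$ with $Q(z)=0$ make up an invariant set of density $(2+o(1))/q$. In both cases (P1) gives $k\le q^{O(1)}$, which is false.

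Thus $L=PSL(n,q)$ acts on the $\ell$-subspaces, with $\ell$ bounded. As $H$ is not 2-transitive, $\ell\ge2$. Almost all $\ell$-subspaces meet $U$ trivially, so $\Delta$ has subspace type. $\Box$

\bigskip

By Lemmas \ref{ell}, \ref{product} and \ref{simple}, $\Delta$ has one of the three types with $\ell=2$. In word and subspace type, the stabiliser of a star in $H$ induces on it an almost simple 2-transitive group, with socle $T$ or $PSL(n-1,q)$. So the stabiliser in $G$ of a big clique is 3-transitive on it. By Lemma \ref{2tr}(b), after renaming $n$ in the third case, only four possibilities remain.

\begin{itemize}
\item[(I)] $\Delta$ is the triangular graph $T_n$ and $H\ge A_n$.
\item[(II)] $\Delta$ is the $n\times n$ grid and $H\ge A_n\times A_n$.
\item[(III)] $\Delta$ is the $(2^n-1)\times(2^n-1)$ grid and $H=GL(n,2)\wr S_2$.
\item[(IV)] $\Delta$ is the intersection graph of the 2-subspaces of $F_2^n$ and $H=GL(n,2)$.
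\end{itemize}

In each case $H_u$ is faithful on $\Delta(u)$, so $G_v=H$ by Lemma \ref{basic}(d).

\begin{lemma}\label{thin}
In cases {\rm(I)} and {\rm(II)}, $\Gamma\in\mathcal B$.
\end{lemma}
{\bf Proof.} By \cite[Theorem 1.1]{BDFP}, a connected locally $T_n$ graph with $n>24$ and with local action of rank 3 is a halved $n$-cube or a halved folded $n$-cube. This settles (I).

In case (II) take a 2-geodesic $(v,u,w)$, and let $x_1,x_2$ be the two common neighbours of its vertices. They are not adjacent. From the action on $\Gamma(u)$ we see that $G_{v,u,w}$ has a subgroup $Y\cong A_{n-2}\times A_{n-2}$ whose only fixed vertices in $\Gamma(u)\cap\Gamma(v)$ are $x_1,x_2$. So $Y$ fixes exactly two rows and two columns of $\Delta$, and exactly four vertices $u,x_1,y,x_2$. In the $\mu$-graph of $v$ and $w$, each $x_i$ has just one neighbour other than $u$. This neighbour is fixed by $Y$, so it is $y$. Thus every $\mu$-graph is a disjoint union of 4-cycles.

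By \cite[Theorem 9.1.3]{BCN}, a connected locally $n\times n$ grid graph with this property is $J(2n,n)$, or its quotient by the product of complementation and a permutation $\pi$ with $\pi^2=1$ having at least 8 fixed points. Consider the second case. The clique complex of $J(2n,n)$ is simply connected, so $G$ lifts to a vertex transitive subgroup of $S_{2n}\times Z_2$ centralising $\pi$. This subgroup preserves the number of 2-cycles of $\pi$ which an $n$-set meets in exactly one point. That number is constant only if $\pi=1$. $\Box$

\begin{lemma}\label{forms}
In cases {\rm(III)} and {\rm(IV)}, $\Gamma\in\mathcal B$.
\end{lemma}
{\bf Proof.} Let $M=F_2^n$, and let $V$ be $M\otimes M$ or $\bigwedge^2M$, respectively. Identify $\Delta$ with the nonzero decomposable elements of $V$. Then $x,y$ are adjacent if and only if $x+y\in\Delta$, and in that case we call $\{x,y,x+y\}$ a line. By Lemma \ref{2tr}(b), each big clique is an affine space over $F_2$, preserved by its stabiliser. Its planes through $v$ are the lines in the star, with $v$ added. Each $x\in\Lambda=\Gamma(u)\cap\Gamma(v)$ lies in a unique big clique with $u$ and $v$. Let $x^*$ be the fourth point of the plane through $u,v,x$.

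We claim that some $g\in G$ interchanges $u,v$ and induces $x\mapsto x^*$ on $\Lambda$. Start with any $g$ interchanging $u$ and $v$. In case (III), $G_{u,v}$ interchanges the two big cliques through $u,v$, and contains the direct product of the two-point stabilisers of their affine groups. So we can adjust $g$ to induce a translation on both cliques, as required.

In case (IV) the vertex $u$ is a 2-space $Z$, and $u,v$ lie in three big cliques $C_1,C_2,C_3$. The quotient of each $C_i$ by the direction of $\{u,v\}$ is identified with $M/Z$. Two vertices of $\Lambda$ in different cliques are adjacent exactly when they have the same image in $M/Z$. Adjust $g$ so that it stabilises each $C_i$ and acts trivially on the quotient of $C_1$, and hence on all three quotients. There are then linear functionals $f_i$ on $M/Z$ such that $g$ sends $x\in C_i\cap\Lambda$ to $x^*$ or to $x$, according as $f_i$ is 0 or 1 on the image of $x$. The elements $g$ with these properties form a coset of the unipotent radical $\Hom(M/Z,Z)$ of $G_{u,v}$. Multiplication by this group adds to $(f_1,f_2,f_3)$ precisely the triples with sum 0. So $f_1+f_2+f_3$ does not depend on $g$. It is therefore invariant under $G_{u,v}$, and so it is 0. Hence we can choose $g$ with all $f_i=0$, and the claim is proved.

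Since $G_{u,v}$ is faithful on $\Lambda$, this element is unique. We denote it by $\rho_{uv}$. By uniqueness it is an involution centralising $G_{u,v}$, and every edge has such an involution, compatibly with conjugation in $G$. Put $t_x=\rho_{vx}$ for $x\in\Delta$, and $t_0=1$.

Let $\{x,y,z\}$ be a line. Then $t_x,t_y,t_z$ induce the three translations of the plane $\{v,x,y,z\}$. They also centralise its pointwise stabiliser $H_{x,y}$. So $t_xt_yt_z$ lies in the centre of $H_{x,y}$. This centre is trivial. In case (III), $H_{x,y}$ is the direct product of the stabilisers in $GL(n,2)$ of one vector and of two vectors, and these have trivial centre. In case (IV), let $M'$ be the 3-space spanned by the 2-spaces $x$ and $y$. Then $H_{x,y}$ contains $\Hom(M/M',M'){:}GL(n-3,2)$, whose centraliser in $GL(n,2)$ is trivial. Thus $t_xt_y=t_{x+y}$.

Write $t(e,f)$ for $t_{e\otimes f}$ or $t_{e\wedge f}$. We have shown that $t$ takes sums to products in each variable. Expanding $t(e+e',f+f')$ in two ways shows that $t(e,f')$ and $t(e',f)$ commute. So $N=\langle t_x:x\in\Delta\rangle$ is abelian, and $x\mapsto t_x$ extends to an $H$-homomorphism from $V$ onto $N$. It is an isomorphism because $V$ is irreducible. As $\Gamma$ is connected, $G=\langle G_v,t_u\rangle=NG_v$. Hence $N$ is transitive, and so regular. Since $t_x$ maps $v$ to $x$, the graph $\Gamma$ is the Cayley graph of Definition \ref{def}(e). $\Box$

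\bigskip

\noindent{\bf Proof of Theorem \ref{th1}(b).} Lemmas \ref{thin} and \ref{forms} show that our sequence of counterexamples contains members of $\mathcal B$. This contradiction proves the theorem. $\Box$

\section{Proof of Theorem \ref{th2}}

It remains to deal with bounded valency and to check the examples. The first part of the next proof is the usual matching argument for positive curvature, see \cite{Chen} and its references.

\begin{lemma}\label{finite}
The diameter of $\Gamma$ is at most $k$.
\end{lemma}
{\bf Proof.} Suppose first that $c>\nu+1$. For an edge $\{x,y\}$, the edges between $\Gamma(x)\setminus\Gamma[y]$ and $\Gamma(y)\setminus\Gamma[x]$ form a regular bipartite graph of valency $c-1-\nu>0$. It has a perfect matching, with $b$ edges. Let $f(x)$ be the sum of the distances from $v$ to the vertices of $\Gamma[x]$. Then $|f(x)-f(y)|\le b$ on each edge. We have $f(v)=k$, and $f(x)\ge(k+1)i-k$ for $x\in\Gamma_i(v)$. Hence $\diam(\Gamma)\le2k/(a+2)$.

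Now let $c=\nu+1$, so that $\Gamma$ has no induced 4-cycle. Chen \cite{Chen} proved that a connected amply regular graph of valency $k$ with no induced 4-cycle, and with parameters $\lambda$ and $\mu>2$, has diameter at most $4k/(\lambda+4)$. Here $\lambda=a$ and $\mu=c$, so we may assume that $\nu=1$. Then $H$ is transitive on the 2-geodesics of $\Delta$. By primitivity, distinct vertices of $\Delta$ have distinct closed neighbourhoods, so every arc of $\Delta$ extends to a 2-geodesic. Thus $H$ has rank 3. A rank 3 graph with $\mu=1$ has $\lambda=0$ \cite{Kan}. A connected graph which is locally a strongly regular graph of valency $a$ with $\mu>\lambda$ has diameter at most $a+1$ \cite{Wee}. So $\diam(\Gamma)\le a+1$. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th2}.} We first check that all members of $\mathcal A\cup\mathcal B$ of large valency are locally primitive and geodesic transitive.

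The group $SL(2,q)$ is arc transitive on $M(q,r)$. Together with the field automorphisms and the matrices of determinant in $R$, it induces on a neighbourhood all maps $x\mapsto\lambda x^\sigma+\beta$ with $\lambda\in R$. By the choice of $r$, these maps are transitive on non-adjacent pairs. Since $r-1$ divides $\log_pq$, we have $|R|>\sqrt q$ for large $q$, so the local action is primitive. The graphs of Definition \ref{def}(b) are vertex transitive \cite{Taylor}, with local action the primitive rank 3 group $\Aut\Sigma$. In an antipodal cover of a complete graph, each 2-geodesic extends to exactly one 3-geodesic. This deals with $\mathcal A$.

For $\mathcal B$ the local actions are $S_n\wr S_2$, $S_n$ on pairs, $GL(n,2)\wr S_2$, and $GL(n,2)$ on 2-spaces. All are primitive. In $J(2n,n)$, a geodesic from a given vertex is a sequence of exchanges of disjoint pairs of elements. In the halved cube it is a sequence of disjoint pairs of coordinates. In the forms graphs it is a sequence of terms $x_i\otimes y_i$ with the $x_i$ independent and the $y_i$ independent, or of terms $x_i\wedge y_i$ with all these vectors independent. In each case the vertex stabiliser is transitive on such sequences of a given length. Geodesics in the two quotient graphs lift to geodesics, so these graphs are geodesic transitive too.

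Now let $\Gamma$ be any connected non-complete locally primitive 2-geodesic transitive graph. If it has no triangle, then it is 2-arc transitive. If it has diameter 2, then it is geodesic transitive. Otherwise, either $\Gamma\in\mathcal A\cup\mathcal B$ by Theorem \ref{th1}, or its valency is less than $k_0$. By Lemma \ref{finite}, only finitely many graphs are of the last kind. Since every non-complete 2-arc transitive graph is 2-geodesic transitive, both statements follow. $\Box$

\begin{thebibliography}{99}

\bibitem{AB}
S. H. Alavi and T. C. Burness, Large subgroups of simple groups, {\it J. Algebra} {\bf 421} (2015), 187--233.

\bibitem{Asch}
M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{BDFP}
J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger, Locally triangular graphs and rectagraphs with symmetry, {\it J. Combin. Theory A} {\bf 133} (2015), 1--28.

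\bibitem{BCN}
A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer, Berlin, (1989).

\bibitem{BrH}
A. E. Brouwer and W. H. Haemers, Spectra of Graphs, Springer, New York, (2012).

\bibitem{BVM}
A. E. Brouwer and H. Van Maldeghem, Strongly Regular Graphs, Cambridge University Press, (2022).

\bibitem{Bru}
J. Brundan, Double coset density in reductive algebraic groups, {\it J. Algebra} {\bf 177} (1995), 755--767.

\bibitem{BH}
F. Buekenhout and X. Hubaut, Locally polar spaces and related rank 3 groups, {\it J. Algebra} {\bf 45} (1977), 391--434.

\bibitem{Cam}
P. J. Cameron, Permutation Groups, Cambridge University Press, (1999).

\bibitem{Chen}
K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

\bibitem{DJLP-line}
A. Devillers, W. Jin, C. H. Li and C. E. Praeger, Line graphs and geodesic transitivity, {\it Ars Math. Contemp.} {\bf 6} (2013), 13--20.

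\bibitem{DJLP}
A. Devillers, W. Jin, C. H. Li and C. E. Praeger, Finite 2-geodesic transitive graphs of prime valency, {\it J. Graph Theory} {\bf 80} (2015), 18--27.

\bibitem{FG}
J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 3023--3070.

\bibitem{GK}
A. L. Gavrilyuk and J. H. Koolen, A characterization of the graphs of bilinear $(d\times d)$-forms over $F_2$, {\it Combinatorica} {\bf 39} (2019), 289--321.

\bibitem{GLP}
C. D. Godsil, R. A. Liebler and C. E. Praeger, Antipodal distance transitive covers of complete graphs, {\it European J. Combin.} {\bf 19} (1998), 455--478.

\bibitem{GLS}
D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., Providence, (1998).

\bibitem{HKS}
C. Hering, W. M. Kantor and G. M. Seitz, Finite groups with a split $BN$-pair of rank 1, I, {\it J. Algebra} {\bf 20} (1972), 435--475.

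\bibitem{Hua}
P. C. Hua, Geodesic-transitive graphs with large diameter, arXiv:2603.04935.

\bibitem{IS}
A. A. Ivanov and S. V. Shpectorov, Geometry of Sporadic Groups II, Cambridge University Press, (2002).

\bibitem{James}
G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 94} (1983), 417--424.

\bibitem{JKL}
W. Jin, J. H. Koolen and C. Lv, Comparing classes of highly symmetric graphs: from 2-arc-transitive to 2-distance-transitive, arXiv:2508.02010.

\bibitem{JMTZ}
Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

\bibitem{Kan}
W. M. Kantor, Moore geometries and rank 3 groups having $\mu=1$, {\it Quart. J. Math. Oxford} {\bf 28} (1977), 309--328.

\bibitem{KL}
P. Kleidman and M. W. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge University Press, (1990).

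\bibitem{LZ}
C. H. Li and J.-X. Zhou, Finite 3-connected homogeneous graphs, arXiv:1810.01535.

\bibitem{Lie}
M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, {\it Proc. London Math. Soc.} {\bf 50} (1985), 426--446.

\bibitem{LS}
M. W. Liebeck and G. M. Seitz, Maximal subgroups of exceptional groups of Lie type, finite and algebraic, {\it Geom. Dedicata} {\bf 35} (1990), 353--387.

\bibitem{Lub}
F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, {\it LMS J. Comput. Math.} {\bf 4} (2001), 135--169.

\bibitem{MPS}
A. Munemasa, D. V. Pasechnik and S. V. Shpectorov, A local characterization of the graphs of alternating forms and the graphs of quadratic forms over $GF(2)$, in Finite Geometry and Combinatorics, Cambridge University Press, (1993), 303--317.

\bibitem{PWZZ}
J. Pan, C. Wu, Y. Zhang and H. Zou, 2-Geodesic-transitive graphs of order twice a prime power, arXiv:2604.03944.

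\bibitem{PS}
C. E. Praeger and J. Saxl, On the orders of primitive permutation groups, {\it Bull. London Math. Soc.} {\bf 12} (1980), 303--307.

\bibitem{Sei}
D. Seinsche, On a property of the class of $n$-colorable graphs, {\it J. Combin. Theory B} {\bf 16} (1974), 191--193.

\bibitem{Smith}
S. D. Smith, Irreducible modules and parabolic subgroups, {\it J. Algebra} {\bf 75} (1982), 286--289.

\bibitem{Taylor}
D. E. Taylor, Two-graphs and doubly transitive groups, {\it J. Combin. Theory A} {\bf 61} (1992), 113--122.

\bibitem{Wee}
G. M. Weetman, Diameter bounds for graph extensions, {\it J. London Math. Soc.} {\bf 50} (1994), 209--221.

\end{thebibliography}
\end{document}
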